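\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Rc}{\check R}
\newcommand{\Kh}{\hat K}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\begin{document}

\title{On the complete set of regular $K$-matrices of the multiparametric ${\cal U}_q[D_{n+1}^{(2)}]$ vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all regular solutions of the boundary Yang-Baxter equation for the four multiparametric ${\cal U}_q[D_{n+1}^{(2)}]$ vertex models, one of which is Jimbo's. The result holds for every $n\ge2$ and every $q$ with $q^4\ne1$ and $q^{2n}\ne1$, so roots of unity are allowed. The solutions form five explicit families. We prove that each family solves the equation and that there are no other regular solutions.
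\end{abstract}

\noindent Keywords: Integrable lattice models, boundary Yang-Baxter equation

\section{Introduction}

An integrable vertex model is specified by a matrix $\Rc(u)$ on $\V\otimes\V$ that obeys the Yang-Baxter equation
\begin{equation}
\Rc_{12}(u)\Rc_{23}(u+v)\Rc_{12}(v)=\Rc_{23}(v)\Rc_{12}(u+v)\Rc_{23}(u).\label{YB}
\end{equation}
Bazhanov and Jimbo attached trigonometric solutions to the non-exceptional affine Lie algebras \cite{BAZ,JI}. Such a model remains integrable on an open lattice if its boundary weights satisfy the reflection equation \cite{CHER,SK}
\begin{equation}
\Rc(u-v)K_1(u)\Rc(u+v)K_1(v)=K_1(v)\Rc(u+v)K_1(u)\Rc(u-v).\label{RE}
\end{equation}
A solution is called regular if $K(0)$ is the identity.

For Jimbo's $D_{n+1}^{(2)}$ model, Martins and Guan found block diagonal solutions \cite{MG}. Lima-Santos found one with all elements non-zero \cite{LS,MLS}. Galleas and Martins extended the $R$-matrix by two signs $\kappa,\nu$ \cite{GM}. For these four models Vieira and Lima-Santos \cite{VLS} gave twelve families with $n+2$ or $n+1$ parameters, together with some special solutions. That list is not complete. Nepomechie and Pimenta \cite{NP} proposed further $K$-matrices for Jimbo's model, which they checked for $n\le10$ and conjectured for all $n$.

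Another approach constructs $K$-matrices as intertwiners of coideal subalgebras \cite{DM,BB,KOLB}. Regelskis and Vlaar carried this out for the untwisted classical series, where they conjectured a classification \cite{RV1}. They proved one for $A_n^{(1)}$ \cite{RV2}. Appel and Vlaar proved existence for irreducible modules of untwisted algebras when $q$ is not a root of unity \cite{AV}. To our knowledge, no complete list has been published for any of the four $D_{n+1}^{(2)}$ models.

Here we give the complete list for all four. The proof of completeness works directly with the functional equations. It therefore covers roots of unity and the branch $\nu=-1$, which is not a gauge transform of Jimbo's matrix.

The paper is organized as follows. Section 2 brings the $R$-matrices to a uniform shape. Section 3 states the classification and derives the solutions whose minor diagonal does not vanish. Section 4 compares the result with earlier work. Appendix A derives the remaining, block diagonal, solutions. Appendix B proves that all the listed matrices solve (\ref{RE}).

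\section{The multiparametric ${\cal U}_q[D_{n+1}^{(2)}]$ vertex model}

We assume throughout that
\[
n\ge2,\qquad q^4\ne1,\qquad q^{2n}\ne1 .
\]
The last condition is needed for the $R$-matrix to be regular. Put $q=e^\eta$, $\theta=e^{\eta/2}$, $\lambda=q-q^{-1}$, $\mu=(q+q^{-1})/2$ and $[2]=\theta+\theta^{-1}$.

We label the $2n+2$ states by points $a$ of the circle $\mathbb R/2n\mathbb Z$. The half-odd integers are the \emph{ordinary} points, and $0$ and $n$ are the \emph{special} points. We write $|a|$ for the distance from $a$ to $0$, and $\la a\ra$ for the representative of $a\neq0$ in $(0,2n)$. Define
\[
f_{ab}(z)=\frac{\lambda e^{\la b-a\ra z}}{1-e^{2nz}}\quad(a\ne b),\qquad
f_{aa}(z)=\frac\lambda2\,\frac{1+e^{2nz}}{1-e^{2nz}},\qquad \alpha(z)=\mu+f_{aa}(z).
\]
Let $\omega_{ab}=\mu$ if $b=\pm a$ is ordinary, $\omega_{0n}=\omega_{n0}=\nu$, and $\omega_{ab}=1$ otherwise. The element of the $R$-matrix in row $(a,b)$ and column $(c,d)$ is
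\begin{equation}
\Rc(z)_{ab}^{cd}=\omega_{ab}\delta_{ad}\delta_{bc}+f_{ba}(z)\delta_{ac}\delta_{bd}-\delta_{a,-b}\delta_{c,-d}\,f_{bc}(z-\eta).\label{R}
\end{equation}

This is the matrix of \cite{GM,VLS}, with multiplicative parameter $e^{nz}$ and divided by $q(e^{2nz}-1)(e^{2nz}-q^{2n})$, after three changes that preserve (\ref{RE}).\footnote{The weights printed in \cite{VLS} should be read as in \cite{JI}: $\tilde t_i=i-\frac12$ for $i\le n$, and the factors ${\rm e}_{j',j}$ and ${\rm e}_{j',j'}$ that follow ${\rm e}_{i',i'}$ are to be interchanged.}
\begin{enumerate}
\item The basis vector ${\rm e}_i$ becomes $|i-\frac12\ra$ for $i\le n$ and $|i-\frac52\ra$ for $i\ge n+3$. We set $|n\ra=({\rm e}_{n+1}+{\rm e}_{n+2})/\sqrt2$ and $|0\ra=({\rm e}_{n+1}-{\rm e}_{n+2})/\sqrt2$. The sign $\kappa$ now multiplies only the exchange of $|0\ra$ with an ordinary state, and $\kappa\nu$ multiplies its exchange with $|n\ra$.
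\item For $\kappa=1$ we rescale $|0\ra$ by $\sqrt{-1}$. For $\kappa=-1$ we conjugate $\Rc$ by $1\otimes(1-2E_{00})$, which commutes with $K_1$. Here $E_{ab}=|a\ra\la b|$. This removes $\kappa$.
\item We replace $\Rc$ by $\Gamma_2^{-1}\Rc\,\Gamma_1$ and $K$ by $\Gamma^{-1}K\Gamma^{-1}$, where $\Gamma(z)$ is diagonal with $\Gamma_0=1$ and $\Gamma_a=e^{(a-n)z}$ for $0<a<2n$.
\end{enumerate}
Jimbo's model is the case $\nu=1$.

By inspection of (\ref{R}), the following maps send solutions of (\ref{RE}) to solutions:
\begin{itemize}
\item transposition;
\item the \emph{rotation} $a\mapsto a+n$;
\item conjugation by a constant diagonal matrix $G$ with $G_aG_{-a}=1$;
\item the \emph{shift} $K(u)\mapsto\Omega K(u+i\pi/2n)$, where $\Omega={\rm diag}(e^{i\pi a/n})$.
\end{itemize}
The last one uses $\Rc(z+i\pi/n)=\Omega_2^{-1}\Rc(z)\Omega_1$.

\section{The multiparametric ${\cal U}_q[D_{n+1}^{(2)}]$ $K$-matrices}

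\subsection{Non-diagonal and diagonal matrix elements}

Put $x=u-\eta/2$, $U=e^{2nu}$ and $X=e^{2nx}=q^{-n}U$. Define $y,V,Y$ from $v$ in the same way. We use two rewritings of $K$:
\[
M_{ab}(x)=K_{a,-b}(u),\qquad \Kh_{ab}(U)=e^{(a+b)u}K_{ab}(u),\qquad D_a=\Kh_{aa}.
\]
In $\Kh$ the labels are real representatives, so $D_{a+2n}=U^2D_a$. The variables $U,X$ are only a notation: no periodicity in $u$ is assumed. Up to a scalar and to the first two changes of Section 2, the $K$-matrix in the conventions of \cite{VLS} is $(\Kh_{ab})_{0\le a,b<2n}$ with row $0$ and column $0$ multiplied by $e^{nu}$. The shift replaces $D_a(U)$ by $D_a(-U)$.

An ordinary point $a$ is a \emph{loop} if $M_{aa}\ne0$. A pair $\{a,b\}$ with $a\ne\pm b$ is a \emph{chord} if $M_{ab}\neq0$; we show below that this is symmetric in $a,b$. Let $L$ be the set of loops, and $N(b)$ the set of points joined to $b$ by a chord. A point $a$ is \emph{free} if neither $a$ nor $-a$ has a loop or a chord.

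The diagonal is described by its jumps. For $s=0,\dots,n$, the \emph{edge} $s$ joins the neighbouring points $s^-=\max(s-\frac12,0)$ and $s^+=\min(s+\frac12,n)$. Set
\[
\Delta_s=D_{s^+}-D_{s^-},\qquad \bar\Delta_s=D_{-s^-}-D_{-s^+}.
\]
The jumps determine all $D_a$, because $(U^2-1)D_0=\sum_s(\Delta_s+U^2\bar\Delta_s)$.

Let $\ell=(1+qX)/(1+q)$. We say that $K$ is in \emph{normal form} if, for some constants $m,h,g,g'$,
\begin{equation}
\begin{gathered}
M_{ab}=m_{ab}e^{\la b-a\ra x},\quad m_{ba}=\omega_{ab}m_{ab}\quad(a\ne\pm b),\qquad M_{aa}=m_{aa}\ell\quad(a\text{ ordinary}),\\
\Delta_s=q^{s}\big(-h_sX+\theta g_s\ell-\theta^{-1}g'_sX\ell\big),\qquad
\bar\Delta_s=q^{-s}\big(h_s-\theta^{-1}g_s\ell+\theta g'_s\ell/X\big).
\end{gathered}\label{NF}
\end{equation}

\subsection{The five families}

All families except IV are in normal form. The labels $p,r$ are integers, and everything not mentioned is zero.

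\step{Family I.} Here $0\le p\le n$ and $h_p=1$. There are $k\ge0$ chords $\{a_i,c_i\}$ between ordinary points, with
\[
-p<a_1<\dots<a_k<p<c_1<\dots<c_k<2n-p .
\]
The $2k$ numbers $|a_i|,|c_i|$ are distinct, and the $m_{a_ic_i}$ are arbitrary.

\step{Family II.} Here $0<p<n$ and $h_p=1$. There is one loop $b$, with the two chords $\{b,\pm c\}$. Either $c=p-\frac12$ and $|b|>p$, or $c=p+\frac12$ and $|b|<p$. In these two cases, respectively, $m_{bb}=\pm[2]\,m_{bc}m_{b,-c}$.

\step{Family III.} Here $0\le p\le n/2$, $h_p=\beta$ and $h_{n-p}=\beta'$, with $\beta\beta'\neq0$. If $2p=n$, we put $h_p=\beta+\beta'$. The chords are $\{0,n\}$ and, for $0<a<p$, $\{a,a-n\}$ and $\{n-a,-a\}$. They satisfy
\[
\nu\,m_{0n}^2=m_{a,a-n}\,m_{n-a,-a}=-\beta\beta'.
\]

\step{Family IV.} Here $0\le p<r\le n$ and $r-p$ is even. For $a=p+\frac12,p+\frac52,\dots,r-\frac32$, and for the corresponding points $-a-1$,
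\begin{gather*}
\Kh_{a,-a-1}=-\Kh_{a+1,-a}=\gamma_a,\qquad\gamma_a\gamma_{-a-1}=-1,\\
\Delta_p=1/\bar\Delta_p=q^{p-1/2},\qquad\Delta_r=1/\bar\Delta_r=q^{r+1/2}X,
\end{gather*}
with constants $\gamma_a$.

\step{Family V.} Here $0\le p<r\le n$. Choose a number $t$ and numbers $m_a$. The $m_a$ vanish unless $p<|a|<r$, except that $m_0$ is allowed if $p=0$ and $m_n$ is allowed if $r=n$. They must satisfy
\[
w_a:=m_am_{-a}=(-1)^{a-p-1/2}\,w\qquad(p<a<r).
\]
Then
\begin{gather*}
m_{aa}=m_a^2,\qquad m_{ab}=t\,m_am_b,\qquad g_p=w_{p+1/2},\qquad g'_r=w_{r-1/2},\\
h_0=m_0^2,\qquad h_n=-m_n^2,\qquad h_s=[2]\,t^2w_{s-1/2}\quad(p<s<r).
\end{gather*}
The parameters are restricted as follows.
\begin{itemize}
\item Either $t=1$, or $m_0=m_n=0$ and one of $t=0$, $r-p=2$ holds.
\item $w\ne0$, unless $(p,r,t)=(0,n,1)$.
\item $(\nu-1)m_0m_n=0$.
\end{itemize}

\begin{theorem}
Let $n\ge2$, $q^4\ne1$, $q^{2n}\ne1$ and $\nu=\pm1$.

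{\rm(a)} Every matrix in families {\rm I--V} solves $(\ref{RE})$.

{\rm(b)} Let $K$ be a solution that is meromorphic in $u$ and has no identically vanishing diagonal element. In particular, $K$ may be any regular meromorphic solution. Then $K$ is a scalar function times a member of {\rm I--V}, or times the shift of a member.
\end{theorem}

If $\sum_s(\Delta_s+\bar\Delta_s)\ne0$ at $U=1$, a member becomes regular after multiplication by a constant times $U^2-1$. The list is closed under transposition, rotation and diagonal conjugation, up to scalars and the shift. We use these symmetries freely.

\subsection{The functional equations}

Regard $M$ as the vector $\sum M_{ab}|a\ra\otimes|b\ra$. Then (\ref{RE}) reads $\E=0$, where
\begin{equation}
\E=\Rc_{12}(x-y)T(x,y)-\Rc_{34}(x-y)T(y,x),\qquad T(x,y)=\Rc_{23}(-x-y)\,M(x)\otimes M(y).\label{E}
\end{equation}
The component $\E_{abcd}$ is row $(a,b)$, column $(-d,-c)$ of (\ref{RE}). Explicitly,
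\begin{multline*}
T_{abcd}(x,y)=\omega_{bc}M_{ac}(x)M_{bd}(y)-f_{bc}(x+y)M_{ab}(x)M_{cd}(y)\\
+\delta_{b,-c}\sum_if_{bi}(u+v)M_{a,-i}(x)M_{id}(y),
\end{multline*}
and for $a\ne-b$, $c\ne-d$,
\[
\E_{abcd}=\omega_{ab}T_{bacd}(x,y)+f_{ba}(x-y)T_{abcd}(x,y)-\omega_{cd}T_{abdc}(y,x)-f_{dc}(x-y)T_{abcd}(y,x).
\]

\step{Unitarity and crossing.} These relations, familiar from \cite{GZ}, are residues of (\ref{RE}). The two poles involved are distinct because $q^{2n}\ne1$.

The residue at $u+v=0$ is $\Rc(2u)A_1=A'_1\Rc(2u)$, with $A=K(u)K(-u)$ and $A'=K(-u)K(u)$. Its row $(i,j)$, column $(k,i)$, for $i\ne\pm j,-k$, gives $A_{jk}=\delta_{jk}A'_{ii}$. Hence
\begin{equation}
K(u)K(-u)=\Phi(u)\cdot1.\label{U}
\end{equation}

The residue at $x+y=0$ is $\Rc(2x)M(x)\otimes M(-x)=M(-x)\otimes\Rc(2x)M(x)$. Hence $\Rc(2x)M(x)=\rho(x)M(-x)$ for a scalar $\rho\neq0$. In components,
\begin{equation}
\begin{gathered}
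\omega_{ab}M_{ba}(x)+f_{ba}(2x)M_{ab}(x)=\rho(x)M_{ab}(-x)\qquad(a\ne-b),\\
q^{-2s}\Delta_s(x)=\tfrac{\lambda X^2}{1-X^2}\bar\Delta_s(x)-\rho(x)\bar\Delta_s(-x),\qquad
q^{2s}\bar\Delta_s(x)=\tfrac{\lambda}{1-X^2}\Delta_s(x)-\rho(x)\Delta_s(-x).
\end{gathered}\label{C}
\end{equation}
The second line is obtained by multiplying the component $(a,-a)$ by $e^{a(\eta-2x)}$ and subtracting for neighbouring $a$. These differences are equivalent to the components themselves, since the two ends of a period differ by a non-trivial factor.

Thus $M_{ab}$ and $M_{ba}$ vanish together, and so do $\Delta_s$ and $\bar\Delta_s$. The normal form satisfies (\ref{C}) with $\rho=\rho_0:=X+\lambda X^2/(1-X^2)$.

\step{Two equations for the diagonal.} Fix a point $i$ and take all other labels in $(i,i+2n)$. Put $\delta_j=D_j-D_i$ and $\delta'_j=D_{i+2n}-D_j$.

Let $j\ne k$ and $i\ne\pm j,\pm k$. Suppose that $N(j)$ or $N(-k)$ contains neither $i$ nor $-i$. Then $\E_{i,j,-i,-k}=0$ becomes
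\begin{multline}
(V-U)\sum_{c\ne j,k}\Kh_{jc}(U)\Kh_{ck}(V)\\
=\Kh_{jk}(V)\big[U\delta_j(U)+V\delta'_j(U)\big]-\Kh_{jk}(U)\big[V\delta_k(V)+U\delta'_k(V)\big].\label{D}
\end{multline}
If $i$ is free and $j\ne\pm i$, then $\E_{i,j,-i,-j}=0$ becomes
\begin{equation}
(V-U)\sum_{c\ne j}\Kh_{jc}(U)\Kh_{cj}(V)=V\delta'_j(U)\delta_j(V)-U\delta_j(U)\delta'_j(V).\label{P}
\end{equation}
In particular,
\begin{equation}
\text{if $i$ and $j\ne\pm i$ are both free, then $\delta_j=0$ or $\delta'_j={\rm const}\cdot U\delta_j$.}\label{PP}
\end{equation}

\step{Equations for chords.} Let $b$ be ordinary, $c,d\ne\pm b$ and $c\ne\pm d$. Then $\E_{bbcd}=0$ reads
\begin{multline}
(\alpha(x-y)-\omega_{cd})M_{bc}(x)M_{bd}(y)-f_{dc}(x-y)M_{bc}(y)M_{bd}(x)\\
=\alpha(x-y)f_{bc}(x+y)M_{bb}(x)M_{cd}(y)\\
-M_{bb}(y)\big[\omega_{cd}f_{bd}(x+y)M_{dc}(x)+f_{dc}(x-y)f_{bc}(x+y)M_{cd}(x)\big].\label{E2}
\end{multline}
Next suppose $N(b)=\{c,-c\}$ with $0<c<n$. The function $f_{0i}(z)-e^{nz}f_{ni}(z)$ equals $\lambda e^{iz}$ for $0<i<n$ and vanishes for $n<i<2n$. Therefore $\E_{0b0b}-e^{n(u+v)}\E_{nbnb}=0$ has the form
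\begin{equation}
\lambda e^{c(u+v)}M_{b,-c}(x)M_{cb}(y)=\text{terms in $K_{ii}(u)M_{bb}(y)$ and $M_{bb}(x)K_{ii}(v)$},\label{E3}
\end{equation}
with coefficients that are regular for $X\ne Y$. If $N(b)=\{c\}$ with $c$ special, (\ref{D}) with $i$ the other special point and $(j,k)=(b,-b)$ has the same form.

\begin{lemma}\label{L1}
An ordinary point that is not a loop has at most one chord, and that chord ends at an ordinary point.
\end{lemma}
\begin{proof}
Let $M_{bb}=0$. If $c,d\in N(b)$ and $c\ne\pm d$, then (\ref{E2}) writes $(\alpha-\omega_{cd})/f_{dc}$, evaluated at $x-y$, as $\varphi(y)/\varphi(x)$. This function would then be an exponential, but it has a zero because $q^2\ne1$. The cases $N(b)=\{\pm c\}$, with $c$ ordinary or special, are excluded by (\ref{E3}).
\end{proof}

\begin{lemma}\label{L2}
Let $\{a,b\}$ be a chord between ordinary points that are not loops. If $z=e^{2\la b-a\ra x}M_{ba}/M_{ab}$ has a finite non-zero limit as $X\to0$, then $z=-1/q$.
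\end{lemma}
\begin{proof}
The equation $\E_{abba}=0$ is
\[
(Y-X)\big(XY-z(X)z(Y)\big)+(q^{-1}-qXY)\big(Xz(Y)-Yz(X)\big)=0 .
\]
Let $Y\to0$.
\end{proof}

\subsection{Solutions with a non-zero minor diagonal}

We now prove part (b) when $L\ne\emptyset$. Appendix A, which does not depend on this subsection, treats $L=\emptyset$ and finds families I, III and IV.

\step{Step 1: the row of a loop.} Fix $b\in L$ and divide $K$ by $M_{bb}$. By $\E_{bbcc}=0$, $M_{cc}$ is constant for every ordinary $c\ne\pm b$. For $c\ne\pm b$ write $M_{bc}=e^{\la c-b\ra x}A_c$ and $M_{cb}=e^{-\la c-b\ra x}B_c$. Then $\E_{bbbc}=0$ reads
\[
(qY^2-q^{-1})A_c(Y)=(Y-X)B_c(X)/X+(qXY-q^{-1})A_c(X).
\]
The right side is linear in $Y$. Hence, for some constants $\gamma,\gamma'$,
\begin{equation}
A_c=\frac{\gamma-q\gamma'X}{1-q^2X^2},\qquad B_c=X\,\frac{\gamma'-q\gamma X}{1-q^2X^2}.\label{row}
\end{equation}
For $c\in N(b)$ these two functions have the same poles, and at least one.

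\emph{The set $N(b)$ is not a single ordinary point $c$.} Suppose it is, and take $i$ special in (\ref{D}). For $(j,k)=(b,-b)$ the sum is empty, so $\delta_{\pm b}$ and $\delta'_{\pm b}$ are Laurent polynomials. For $(j,k)=(b,-c)$ the only term of the sum is $\Kh_{b,-b}(U)\Kh_{-b,-c}(V)$. The residue at a pole $U_0$ of $\Kh_{jk}$ then gives $V\delta_k(V)+U_0\delta'_k(V)=0$. So $D_i/D_k$ is the same for both special points $i$. In other words, $D$ has equal values at the two ends of the half circle that does not contain $-c$. Taking $(j,k)=(c,-b)$ and the residue in $V$ gives the same for the other half circle. Hence $D_0=D_{2n}=U^2D_0$, which contradicts $D_0\ne0$.

\emph{All the $A_c$ have one common pole.} Let $R_c^\pm$ be the residue of $A_c$ at $X=\pm1/q$. Take double residues at $X=-Y=\pm1/q$, where $XY\ne1$ because $q^2\ne-1$. The right sides of (\ref{E2}) and (\ref{E3}) do not contribute. For $c<d$ in $(b,b+2n)$, equation (\ref{E2}) gives
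\[
(\mu-\omega_{cd})R_c^\pm R_d^\mp+\tfrac\lambda2R_c^\mp R_d^\pm=0 .
\]
The determinant is $(q-\omega_{cd})(q^{-1}-\omega_{cd})\ne0$, so $R_c^\pm R_d^\mp=0$. This settles the claim if $N(b)$ contains two points with $c\neq\pm d$. Otherwise $N(b)=\{\pm c\}$, and (\ref{E3}) gives $R_{-c}^\pm R_c^\mp=0$.

After a shift we may assume that the pole is at $X=-1/q$, that is, $\gamma=\gamma'$ in (\ref{row}). Multiplying $K$ by $m_{bb}\ell$ then puts row $b$ and column $b$ of $M$ in normal form.

\step{Step 2: chords that avoid $\pm b$.} Take $b<c<d<b+2n$ in (\ref{E2}), which is now a linear equation for $M_{cd}$ and $M_{dc}$. We have the identities
\[
\alpha(x-y)-\tfrac{\lambda X}{Y-X}=q,\qquad
\alpha(x-y)\ell(X)-X\ell(Y)-\tfrac{\lambda X}{Y-X}\ell(Y)=\tfrac{q}{1+q}(1-XY).
\]
They show that the normal form is a solution when
\begin{equation}
m_{bb}\,m_{cd}=\frac{q-\omega_{cd}}{q-1}\,m_{bc}\,m_{bd}.\label{Q}
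\end{equation}
For $A=e^{(c-d)x}M_{cd}/\ell$ and $B=e^{(d-c)x}M_{dc}/\ell$, the homogeneous equation is
\[
(qY-X/q)A(Y)=\omega_{cd}(Y-X)B(X)+\lambda XA(X).
\]
Its only solutions are the constants $A=\varepsilon$, $B=q\omega_{cd}\varepsilon$.

If $m_{bc}m_{bd}\ne0$, then $\{c,d\}$ is therefore a chord, and by Lemma \ref{L1} its ordinary ends are loops. We now show that $\varepsilon=0$ unless $\{c,d\}=\{0,n\}$.
\begin{itemize}
\item If $c$ or $d$ is a loop, (\ref{row}) for that loop shows that $B$ vanishes at $X=0$.
\item If both are ordinary and neither is a loop, then $m_{cd}=0$. So $\varepsilon\ne0$ would give $z=q$, and Lemma \ref{L2} would give $q^2=-1$.
\item If one is special and the other is ordinary and not a loop, there is no chord.
\end{itemize}
Consequently, a pair $c\neq\pm d$ that avoids $\pm b$ and is not $\{0,n\}$ is a chord exactly when $c,d\in N(b)$.

\step{Step 3: the diagonal.} By transposition, assume $0<b<n$. Put $k=2n-b$ and $P_c=m_{bc}m_{b,-c}$, and let $0\le i<b$. The terms of $\E_{i,b,-i,b}$ that were absent in (\ref{D}) are the term $c=i$ of the sum over $c$, and a remainder. The remainder is $\frac\lambda2M_{b,-i}(x)M_{ib}(y)$ for $i>0$, and $(1-\mu)M_{b0}(x)M_{0b}(y)$ for $i=0$. So (\ref{D}) still holds with the term $c=i$ included. Its weight is $1$ if $i>0$, and $(1+qUV)/(1+q)$ if $i=0$. Inserting row $b$ gives
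\begin{equation}
(Y-X)\,\Pi(X,Y)=m_{bb}\,\ell(Y)\Big[\delta_b+\frac YX\delta'_b\Big](X)-m_{bb}\,\ell(X)\Big[\delta_k+\frac XY\delta'_k\Big](Y).\label{LL}
\end{equation}
Here $\Pi$ has degree at most one in each variable. Moreover $\Pi(X,0)=\sum_{i\le c<b}q^cP_c$, where a term $c=0$ is divided by $1+q$.

It follows that $\delta_b$, $\delta'_b/X$, $\delta_k$ and $\delta'_k/X$ are polynomials in $X$ of degree at most two. Thus $D_{2n-b}-D_b=\delta_k-\delta_b=\delta'_b-\delta'_k$ lies in the span of $X$ and $X^2$. By rotation and transposition, $D_b-D_{-b}=\delta_b+\delta'_k/U^2$ lies in the span of $1$ and $X$. So $\delta_b$ is linear.

Hence $\Delta_s$ is linear for $s<b$, and has the form (\ref{NF}) with $g'_s=0$. Then (\ref{C}) gives $\bar\Delta_s$. Setting $X=-1/q$ and $Y=0$ in (\ref{LL}) determines $h_s$. Together with the rotated statement, we obtain for every loop $b$
\begin{equation}
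\begin{aligned}
g'_s&=0,& m_{bb}h_s&=c_sP_{s^-}&&(s<|b|),\\
g_s&=0,& m_{bb}h_s&=-c_sP_{s^+}&&(s>|b|),
\end{aligned}\label{h}
\end{equation}
where $c_0=c_n=1$ and $c_s=[2]$ otherwise.

We record the resulting growth. For $0\le i\le\max_{b\in L}|b|$, the function $D_i$ is $O(X)$ at infinity and $O(1)$ at $X=0$. It is $O(X)$ at $X=0$ if also $i\ge\min_{b\in L}|b|$.

\step{Step 4: the remaining elements.} Let $b\in L$, and let $\{c,-b\}$ be a chord. The element $(c,-b)$ of (\ref{U}) contains a non-zero term $K_{cb}(u)K_{b,-b}(-u)$. This term cannot cancel if $N(b)=\emptyset$, or if $c$ is ordinary and not a loop. Hence
\begin{equation}
N(b)\ne\emptyset,\quad\text{and $c$ is a loop or a special point.}\label{mb}
\end{equation}
With Step 2, every chord other than $\{0,n\}$ therefore ends at a loop. Also, if $N(b)=\emptyset$ for one loop, there is no such chord at all.

Otherwise any two loops $b\ne\pm c$ are joined. Indeed, by Step 1, either $N(b)=\{\pm c\}$, or $b$ has a chord that avoids $\pm c$, and then Step 2 applies at $c$. Joined loops have the same pole in (\ref{row}). So, unless $L=\{\pm b\}$, all loops and all chords other than $\{0,n\}$ are in normal form at the same time.

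Let $L=\{\pm b\}$. By (\ref{mb}), chords end only at $\pm b$ and at special points. Since $n\ge2$, the symmetries let us assume $b>\frac12$. Apply (\ref{P}) with $i=-\frac12$ and $j=b$. The coefficient of $U^3$ shows that $M_{-b,-b}$ is a Laurent polynomial. So $M_{-b,-b}/M_{bb}$ has at most one pole in $\mathbb C^*$, at $X=-1/q$. By (\ref{C}) this ratio is invariant under $X\to1/X$, so it has no such pole. The same holds for its inverse, so the ratio is constant.

If $-b$ is joined to a special point, (\ref{h}) for the loop $-b$ shows that some $\Delta_s/M_{bb}$ has the same pole as the row of $-b$. By (\ref{h}) for $b$, this pole is $X=-1/q$. So this row is in normal form as well.

It remains to treat the constant $\varepsilon$ of the pair $\{0,n\}$. As $X\to0$, the element $(0,0)$ of (\ref{U}) is a non-zero multiple of $\varepsilon^2X^{-2}$ plus $O(X^{-1})$. The element $(b,b)$ is $O(X^{-1})$. Thus $\varepsilon=0$, and $K$ is in normal form.

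For $b\in L$, the element $(|b|,|b|)$ of (\ref{U}) now gives
\begin{equation}
\Phi=\frac{q\,m_{bb}\,m_{-b,-b}}{(1+q)^2}\,X+O(1)\qquad(X\to\infty).\label{top}
\end{equation}
So $m_{bb}m_{-b,-b}$ does not depend on $b$. Either $L=-L$, or $L\cap-L=\emptyset$.

\step{Step 5: the case $L=-L$.} By (\ref{mb}), ordinary points outside $L$ are free. A free point $i>0$ lying between two loops in $(0,n)$ would give $\Phi=D_i(U)D_i(1/U)=O(1)$, against (\ref{top}). Hence $L=\{a:p<|a|<r\}$ for some $p<r$. Put $b=p+\frac12$.

Suppose $p\ge1$, and apply (\ref{P}) with $i=-\frac12$ and $j=b$. The coefficient of $U^3$ shows that $\delta_b$ is a multiple of $\ell$. By (\ref{h}), its value at $X=-1/q$ is $(1+q^{-1})h_0$. So $h_0=0$, and the point $0$ is free by (\ref{h}) and (\ref{Q}).

For neighbours $0\le i<j<p$, the jump $\delta_j$ is linear. On the other hand, (\ref{top}) forces $\delta_j+\delta'_j=(U^2-1)D_i$ to be cubic. By (\ref{PP}), $\delta_j=0$.

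So, for any $p\geq0$, only $g_p$ can be non-zero among the $g_s$. The element $(0,0)$ of (\ref{U}), compared with (\ref{top}), gives $g_p^2=m_{bb}m_{-b,-b}$. We also have
\begin{equation}
m_{bb}\,m_{-b,c}=g_p\,m_{bc}.\label{sg}
\end{equation}
If $0$ is free, this holds for all $c\neq\pm b$: it is the coefficient of $U^3$ in (\ref{D}) with $(i,j,k)=(0,b,2n-c)$. If $0$ is not free, it holds for $c=0$: it is the term of order $X$ in the element $(b,0)$ of (\ref{U}). The rotated statements hold for $g'_r$ and the loop $r-\frac12$.

Choose $m_b$ with $m_b^2=m_{bb}$, and put $m_{-b}=g_p/m_b$. There are three cases.

\emph{No chords.} All $h_s$ vanish. We can choose the square roots $m_a$ so that $w_a$ alternates in sign. Then $g'_r=\pm w_{r-1/2}$, and the shift changes this sign. This is family V with $t=0$.

\emph{$r-p=2$, and no chord ends at a special point.} Put $c=b+1$, and define $m_{\pm c}$ from $m_{cc}$ and $g'_r$ in the same way. By (\ref{sg}) and its rotation, the four ratios $m_{\pm b,\pm c}/(m_{\pm b}m_{\pm c})$ have a common value $t$. The two formulas (\ref{h}) for $h_{p+1}$ give $t^2(w_b+w_c)=0$. This is family V.

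\emph{All other cases.} There are three loops with distinct $|a|$, or a special point is joined to a loop. In the latter case it is joined to all loops, by (\ref{h}). Put $m_c=m_{bc}/m_b$ for $c\ne\pm b$. Equations (\ref{Q}) and (\ref{sg}) give $m_{cd}=m_cm_d$ for every loop $c$ and every $d\ne-c$.

Now (\ref{h}) shows that $w_a$ alternates, and gives the stated $h_s$. The rotation of (\ref{sg}) gives $g'_r=w_{r-1/2}$. Finally, (\ref{Q}) at $b$ and at $-b$ gives $m_{n0}=m_{0n}=\frac{q-\nu}{q-1}m_0m_n$. Since $m_{n0}=\nu m_{0n}$, we get $(\nu-1)m_0m_n=0$. This is family V with $t=1$.

\step{Step 6: the case $L\cap-L=\emptyset$.} Use diagonal conjugation with $G_b=\epsilon=1/G_{-b}$ for all $b\in L$, and let $\epsilon\to0$. The limit $K^\circ$ is a solution without loops and with the same diagonal. Its only chords are those of $K$ of the form $\{0,n\}$ or $\{-b,c\}$ with $b,c\in L$.

Suppose there is a chord $\{-b,c\}$. Since $-b$ has only one chord, Step 2 gives $N(c)=\{\pm b\}$, and then $N(b)=\{\pm c\}$. So $K^\circ$ has a full block in the sense of Appendix A, and no chord $\{0,n\}$. It must belong to family IV. But the ratios $M_{ba}/M_{ab}$ in that family are not those of the normal form. So there is no such chord.

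Thus $K^\circ$ belongs to family I or III, and each non-zero $\Delta_s/\bar\Delta_s$ is a constant times $X$. With (\ref{h}), this forces all $g_s$ and $g'_s$ to vanish. Since $D_0\ne0$, some $P_c$ is non-zero. Fix $b\in L$.

If $N(b)$ contains ordinary points $\pm c$, it contains nothing else, because otherwise both would be loops. Neither is a loop, by the previous paragraphs. So $L=\{b\}$, and (\ref{h}) gives family II.

Otherwise $N(b)$ contains a special point, and its ordinary points are the other loops. Equations (\ref{Q}) and (\ref{h}) give family V with $(p,r,t)=(0,n,1)$ and $w=0$. If $m_0m_n\ne0$, then $K^\circ$ is in family III, which requires $\nu m_{0n}^2=-h_0h_n=m_0^2m_n^2$. For $\nu=-1$, (\ref{Q}) turns this into $(q+1)^2=-(q-1)^2$, that is, $q^2=-1$. So again $(\nu-1)m_0m_n=0$.

This completes the proof of part (b) for $L\ne\emptyset$.

\section{Concluding remarks}

The known solutions are placed in the list as follows, shifts included.
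\begin{itemize}
\item The twelve families of \cite{VLS}, and the solution of \cite{LS}, are family V with $(p,r,t)=(0,n,1)$. The parameters $m_n,m_0$ correspond to $\beta_\pm$ of \cite{VLS}. The constraint $(\nu-1)\beta_+\beta_-=0$ is now proved, and no other regular solution evades it.
\item The two special solutions of \cite{VLS} are family V with $(p,r,t)=(0,n,0)$, and with $(p,r)=(0,2)$ for $n=2$.
\item The non-diagonal solutions of \cite{MG} are family III with $p=0$.
\item The matrices of \cite{NP} are family I with $k=0$. Part (a) proves the conjecture that they solve the reflection equation for all $n$.
\end{itemize}
We have not found the other members in the literature on this model for general $n$. The patterns of families III--V resemble those that generalized Satake diagrams produce in the untwisted series \cite{RV1}. Family I resembles the triangular solutions of type $A$ \cite{MU,RV2}.

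The theorem does not cover $n=1$, $q^2=-1$, or non-regular solutions with a vanishing diagonal element. The graded models of \cite{GM} are not treated here either.

\appendix
\section{The block diagonal solutions}

Let $L=\emptyset$. By Lemma \ref{L1}, each point has at most one chord, and a special point can be joined only to the other special point. Suppose $\{a,b\}$ and $\{-a,c\}$ are chords with $c\ne-b$. Then the element $(b,-c)$ of (\ref{U}) is a single non-zero term, which is impossible.

So $K$ is a direct sum of blocks of size one and two, and $a\mapsto-a$ sends each block to a \emph{mirror} block. A block $\{j,k\}$ is \emph{full} if $K_{jk}K_{kj}\ne0$. The block $\{0,n\}$, if present, is full, and the mirror of a full block is full.

\begin{lemma}\label{L3}
Let $\{j,k\}$ be a block with $j<k<j+2n$, and let $\Kh$ be a non-zero one of $\Kh_{jk},\Kh_{kj}$. If the block is ordinary, omit the points $-j,-k$. Then differences of $D$ between points of $[j,k]$ are constant multiples of $\Kh$. Differences between points of $[k,j+2n]$ are constant multiples of $U\Kh$.
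\end{lemma}
\begin{proof}
By transposition we may take $\Kh=\Kh_{jk}$. For $i<j<k<i+2n$ the sum in (\ref{D}) is empty. Separating variables gives
\[
\delta_j/\Kh=c_0/U+c_1,\qquad\delta_k/\Kh=c_0/U+c_2,\qquad\delta'_j/\Kh=c_2+c_3U .
\]
The other side of the block is covered by relabelling $(j,k)$ as $(k,j+2n)$. So it suffices to show $c_1=0$. We have
\[
(U^2-1)D_j/\Kh=c_1U^2+(c_0+c_3)U+c_2,\qquad D_k/\Kh\to-c_1\quad(U\to0).
\]
For an ordinary block, the limit $V\to0$ of $\E_{j,j,-j,-k}=0$ gives $D_k/\Kh\to0$. For $\{0,n\}$ there are points $i$ on both sides. The other side shows that $U(U^2-1)D_j/\Kh$ has degree at most two. In both cases $c_1=0$.
\end{proof}

We also need the following fact. Two chords in normal form, on four ordinary points with distinct $|a|$, must cross. Otherwise call them $\{a,b\}$ and $\{c,d\}$, with cyclic order $a,c,d,b$. As ${\rm Re}\,y\to-\infty$, the term $f_{ac}(x+y)M_{ba}(x)M_{cd}(y)$ of $\E_{abcd}$ dominates all the others, so $\E_{abcd}\ne0$.

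\step{No full block.} The chords have disjoint sets of values $|a|$. So the diagonal part of $K$ is a limit of diagonal conjugates, and is itself a solution. By (\ref{PP}), across each non-zero jump the ratio of neighbouring $D$'s is $U(U+c)/(1+cU)$, which vanishes at $U=0$. The product of these ratios over a period is $U^2$.

Non-zero jumps come in pairs, so there is exactly one pair $\Delta_p,\bar\Delta_p$. By (\ref{PP}) its ratio is a constant times $X$. Equation (\ref{C}) gives $\Delta_p=\pm q^{2p}X\bar\Delta_p$. After a shift and a rescaling, the diagonal is in normal form with $h_p=1$ and $\rho=\rho_0$.

By Lemma \ref{L3}, the two jumps lie on opposite sides of each block, since a special point lies between them. The same lemma and (\ref{C}) then put each chord in normal form. The chords cross in pairs, so we have family I.

\step{Consequences of a full block.} Let $\{j,k\}$ be full. By Lemma \ref{L3} and $D_0\ne0$, the elements $\Kh_{jk}$ and $\Kh_{kj}$ are proportional. For a free point $i\in(j,k)$, equation (\ref{P}) for the pair $i,k$ gives
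\begin{equation}
\Kh_{jk}\Kh_{kj}=-(D_i-D_j)(D_k-D_i).\label{pr}
\end{equation}
So neither factor on the right vanishes. Together with (\ref{PP}) and Lemma \ref{L3}, this shows that free points $i\neq\pm i'$ on the same side of the block have the same $D$.

Let $\{j',k'\}$ be another block, not the mirror of $\{j,k\}$, with $K_{j'k'}\ne0$. The equation $\E_{j,j',-k,-k'}=0$ gives
\[
K_{jk}/K_{j'k'}\propto e^{(\la k'-k\ra-\la j-j'\ra)u}.
\]
The same holds with $j$ and $k$ interchanged. Since $K_{jk}\propto K_{kj}$, the points $j'$ and $k'$ lie on the same side of $\{j,k\}$.

Relabel so that $j<j'<k'<k$. Then the hatted elements of the two blocks are proportional. By Lemma \ref{L3}, $D_{j'}-D_j$ is a constant multiple of both $\Kh$ and $\Kh/U$, so it vanishes. Likewise $D_{k'}=D_k$. The same argument and (\ref{pr}) exclude free points in $(j,j')$ and in $(k',k)$. Finally, (\ref{U}) shows that $\{j',k'\}$ is full, with the same product $\Kh_{jk}\Kh_{kj}$.

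\step{The block $\{0,n\}$ is present.} Every other block lies in one half circle. Normalize $M_{0n}=m_{0n}e^{nx}$. Then (\ref{C}) gives $m_{n0}=\pm\nu m_{0n}$, and after a shift $\rho=\rho_0$. All chords are now in normal form.

Since the chords cross, the blocks in $(0,n)$ are nested. There is no free point between consecutive blocks, so the blocks are $\{a,n-a\}$ for $a<p$. The only jumps are at $p$ and $n-p$, and $\Delta_p,\Delta_{n-p}$ are multiples of $X$. Equation (\ref{pr}) gives family III. If $2p=n$ there is no free point, and we define $\beta,\beta'$ by their sum and product.

\step{The points $0$ and $n$ are free.} A full block inside one half circle, together with its mirror, would give $D_0=D_n=D_{2n}$. This is impossible. So the blocks come in pairs $\{-b,a\}$, $\{-a,b\}$ with $0<a<b<n$.

A point of $(a,b)$ cannot belong to another block, because that block would cross one of these two. Nor can it be a free point $i$, because then $D_n=D_i=D_0=D_{-i}=D_{-n}$. Hence $b=a+1$. The pairs are adjacent to each other, so they fill a set $p<|a|<r$.

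By Lemma \ref{L3} and (\ref{pr}), $D_0/\Kh$ has a finite non-zero limit at $U=0$ for both blocks of a pair. Lemma \ref{L2} then gives $\Kh_{b,-a}=-\Kh_{a,-b}$. We may normalize all these elements to be constants. Comparison with $D_0$ and $D_n$ shows that $D_b-D_a$ is both a constant and a multiple of $U$, so it vanishes.

The only jumps are therefore at $p$ and $r$. Here $\Delta_p,\bar\Delta_p$ are constant, $\Delta_r\propto X$ and $\bar\Delta_r\propto1/X$. Equation (\ref{C}) gives
\[
\rho=-q^{-1}+\frac{\lambda X^2}{1-X^2},\qquad\Delta_p=q^{2p-1}\bar\Delta_p,\qquad\Delta_r=q^{2r+1}X^2\bar\Delta_r .
\]
Equation (\ref{pr}) at $i=0$ and $i=n$ gives $\Kh_{a,-b}\Kh_{-b,a}=-\Delta_p\bar\Delta_p=-\Delta_r\bar\Delta_r$. Up to a scalar and the shift, this is family IV.

\section{The five families solve the reflection equation}

\step{Reduction to $\nu=1$.} If the point $0$ is free, $1-2E_{00}\otimes E_{nn}$ commutes with $K_1$, and conjugating $\Rc$ by it changes the sign of $\nu$. The same holds with $0$ and $n$ interchanged. This covers all cases with $\nu=-1$ except family III. For that family, conjugate by $1-2(E_{00}+E_{nn})\otimes E_{00}$ and rescale $|0\ra$ by $\sqrt{-1}$.

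So we take $\nu=1$. By continuity we may also take $q$ generic, and $w\ne0$ in family V.

\step{Absence of poles.} All five families satisfy (\ref{C}). If (\ref{U}) also holds, then $\E$ is entire. To see this, note that each component is an exponential times a rational function of $X$ and $Y$. Its possible poles cancel as follows.
\begin{itemize}
\item At $X=Y$, the residue of $\Rc$ is scalar.
\item At $x+y=0$ and $x+y=-\eta$, the residues vanish by (\ref{C}) and (\ref{U}).
\item At $U=\pm1$ and $V=\pm1$, the residue of $K$ or of its shift is scalar.
\item The pole at $x-y=\eta$ is mapped to $x+y=-\eta$ by $\Rc_{23}(2x)\E(x,y)=\rho(x)\E(-x,y)$. This identity follows from (\ref{YB}) and (\ref{C}).
\end{itemize}

\step{Generators and clusters.} For the edge $s$ put $a=s^-$ and $b=s^+$. On a copy $\V_z$ of $\V$ define
\[
E_s=e^{(b-a)z}(E_{ab}-E_{-b,-a}),\qquad F_s=e^{(a-b)z}(E_{ba}-E_{-a,-b}),\qquad Q_s=\theta^{H_s},
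\]
where $H_s=E_{aa}-E_{bb}+E_{-b,-b}-E_{-a,-a}$. On tensor products $E_s$ acts as $E_s\otimes Q_s+Q_s^{-1}\otimes E_s$, and likewise $F_s$. These are Jimbo's generators in our gauge, and $\Rc(z-z')$ intertwines $\V_z\otimes\V_{z'}$ with $\V_{z'}\otimes\V_z$ \cite{JI}. We regard $M(x)$ as a vector of $\V_x\otimes\V_{-x}$. Then $\E\in\V_y\otimes\V_x\otimes\V_{-x}\otimes\V_{-y}$.

Let $\chi$ be odd and non-decreasing, with $\chi(a+2n)=\chi(a)+2n$. A diagonal gauge transformation replaces the distances $b-a$ in all exponents by $\chi(b)-\chi(a)$. Points with equal $\chi$ form a \emph{cluster}.

In this gauge $\Rc(z)$ tends to $\sigma^{\pm1}$ as ${\rm Re}\,z\to\pm\infty$. Here $\sigma$ is the constant Drinfeld--Jimbo braiding of the subalgebra generated by the Cartan elements and by the edges inside clusters. It exchanges the clusters of the two factors. Suppose that a vector $A_\xi\in\V\otimes\V$ has weight $\xi$ and is killed by the $E_s,F_s$ of these edges. Then
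\begin{equation}
\begin{aligned}
\sigma_{12}\sigma_{23}\,(A_\xi\otimes|a\ra)&=q^{-(\xi,{\rm wt}\,a)}\,|a\ra\otimes A_\xi,\\
\sigma_{23}\sigma_{12}\,(|a\ra\otimes A_\xi)&=q^{-(\xi,{\rm wt}\,a)}\,A_\xi\otimes|a\ra .
\end{aligned}\label{br}
\end{equation}
The weights ${\rm wt}\,a=-{\rm wt}(-a)$, for $0<a<n$, are orthonormal, and special points have weight zero.

\step{Families I, III and IV.} Choose the gauge as follows.
\begin{itemize}
\item For I, take $\chi=0$ on $(-p,p)$ and $\chi=n$ on $(p,2n-p)$. Divide $M$ by $e^{nx}$.
\item For III, take $\chi=n/2$ on $(p,n-p)$ and $\chi(a)=a$ on the non-free points. Divide $M$ by $e^{nx}$.
\item For IV, take $\chi=0$ on $(-p,p)$ and $\chi=n$ on $(r,2n-r)$, and make each chord a cluster.
\end{itemize}
In each case $K$ has finite limits as ${\rm Re}\,u\to\pm\infty$. They consist of the chords and, in III and IV, of the diagonal elements at free points.

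The product of the two limits is scalar. It is zero in I. In III and IV this follows from the stated conditions on $m_{a,a-n}m_{n-a,-a}$ and $\gamma_a\gamma_{-a-1}$. The polar parts of $K(u)K(-u)$ are also scalar, so Liouville's theorem gives (\ref{U}). Hence $\E$ is entire and bounded, and therefore constant. With $A=M(-\infty)$, its value is $(\sigma_{12}-\sigma_{34})\sigma_{23}\,A\otimes A$.

In III and IV, $A$ is a sum of vectors $A_\xi$ as in (\ref{br}). Each $\xi$ is orthogonal to ${\rm wt}\,a-{\rm wt}\,d$ whenever $A_{ad}\ne0$. So (\ref{br}) gives $\E=0$.

In I, $\sigma$ is the plain permutation between the two clusters. On the pairs $|a_i\ra\otimes|a_j\ra$ and on the pairs $|c_i\ra\otimes|c_j\ra$ it acts by one and the same symmetric matrix, because both sequences increase. This matrix preserves the unordered pair $\{i,j\}$, so it commutes with the factors $m_{a_ic_i}m_{a_jc_j}$. The two terms of $\E$ therefore agree for each of the four arrangements of clusters that occur.

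\step{Family V.} We use coideal generators of the type studied in \cite{BB,KOLB}. The argument with leading terms is in the spirit of \cite{AV}.

For $s<p$ and $s>r$, the vector $M$ is killed by $E_s$, $F_s$ and $H_s$. Put $\{Q\}=(Q-Q^{-1})/(\theta-\theta^{-1})$, $a=s^-$ and $b=s^+$, and define
\begin{align*}
B_s&=m_b^2F_s-m_a^2E_s+t\,m_am_b\{Q_s\}&&(p<s<r),\\
B_s&=m_bF_s+m_{-b}E_s+m_0\{Q_s\}&&(s=p=0),\\
B_s&=m_bF_s+m_{-b}ZE_s&&(s=p>0).
\end{align*}
Here $Z=\pm E_{p-1}\cdots E_1E_0^2E_1\cdots E_{p-1}$, with the sign chosen so that $Z|a\ra=e^{2az}|{-a}\ra$. The operator $B_r$ is obtained by rotation. We claim that $B_sM=0$.

The diagonal of $K$ enters $B_sM$ only through $\Delta_s$ and $\bar\Delta_s$. In the first case, each component either cancels at once or is a combination of
\[
w_a+w_b,\qquad\theta X+\theta^{-1}-[2]\ell,\qquad h_s-[2]t^2w_a,\qquad t^2-t .
\]
The last expression occurs only if some point other than $\pm a,\pm b$ has $m\ne0$. In the second case the expressions are
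\[
\theta X+\theta^{-1}-[2]\ell,\qquad\Delta_0+m_0^2X-\theta w\ell,\qquad\bar\Delta_0-m_0^2+\theta^{-1}w\ell .
\]
All of these vanish. In the third case, for $b\le d\le2n-b$,
\[
(F_pM)_{-a,d}=-m_{-b}m_d\,\phi_d\,e^{(d+a)x},\qquad(E_pM)_{ad}=m_bm_d\,\phi_d\,e^{(d-a)x},
\]
where $\phi_b=\ell/\theta$, $\phi_{2n-b}=\theta\ell/X$, and $\phi_d=t$ otherwise. The same holds in the second tensor factor, with $\phi_b$ and $\phi_{2n-b}$ interchanged and $x(d\pm a)$ replaced by $x(2n-d\mp a)$. This proves the claim.

By the coproduct, the same operators kill $M(x)\otimes M(y)$. For $Z$ we use that the edges $s<p$ act trivially on each weight component of $M$. Hence these operators kill $T$ and $\E$.

\emph{Unitarity.} The residue of $T$ at $x+y=-\eta$ shows that the operators also kill $K(u)K(-u)$, viewed as a vector of $\V_x\otimes\V_{x+\eta}$. They kill the identity $\sum_a|a\ra\otimes|{-a}\ra$ as well. Subtract a multiple of the identity so that the component $(0,0)$ vanishes, and suppose that the remainder is not zero.

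Its leading term as ${\rm Re}\,x\to-\infty$ is killed by all $F_s$. So each of its weights has $H_s\le0$ for all $s$. Since $\sum_sH_s=0$, the only weight is zero. The equations $F_s=0$ then remove the components $(0,n)$ and $(n,0)$, and make all components $(a,-a)$ equal. So the leading term vanishes, a contradiction. This proves (\ref{U}), and $\E$ is entire.

\emph{Vanishing of $\E$.} Take $\chi=0$ on $(-p,p)$, $\chi=n$ on $(r,2n-r)$, and $\chi(a)=a$ on $L$. Then $M(y)$ is $O(1)$ as $Y\to0$ and $O(Y)$ as $Y\to\infty$. So for $b\in L$ the component $\E_{bcdb}$ has the form $\E^{(0)}+\E^{(1)}Y$. In either limit, the two terms of (\ref{E}) contribute $M_{cd}(x)$ times the same coefficient of $M_{bb}(y)$ and the same factor $q^{\mp({\rm wt}\,b,\,{\rm wt}\,c+{\rm wt}\,d)}$. Hence $\E_{bcdb}=0$ for all $c,d$.

Suppose $\E\ne0$, and let $\Psi$ be its leading term as ${\rm Re}\,y\to-\infty$. Number the clusters cyclically, so that $-A$ is the mirror of $A$. There are at least four clusters. Let $\Psi_{AA'}\ne0$ be a part of $\Psi$ with the first factor in cluster $A$ and the fourth in cluster $A'$.

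Take the operator $B_s$ for the edge between $A$ and $A+1$. Its dominant terms are $F_s$ on the first factor, which raises the cluster, and $E_s$ on the fourth, which lowers it. The first of these does not kill $\Psi_{AA'}$. Indeed, $\Psi_{AA'}$ is invariant under the edges inside clusters, and these act irreducibly on cluster $A$.

So this term must cancel against $\Psi_{A+1,A'+1}\ne0$, which requires $A'=A$ or $A'=-A-1$. The same applies to the pair $(A+1,A'+1)$. With at least four clusters, this leaves only $A'=A$. Repeating the step, we reach a cluster $\{b\}$ with $b\in L$ and $\Psi_{bcdb}\ne0$ for some $c,d$. This is a contradiction, so $\E=0$.

\step{Family II.} Take family V on the interval $(p-1,p+1)$, with $c=p-\frac12$, $b=p+\frac12$ and $m_0=m_n=0$. Put $m_{\pm c}=\epsilon\gamma_\pm$, $m_{-b}=-\epsilon^2\gamma_+\gamma_-/m_b$ and $t=1/\epsilon$. The limit $\epsilon\to0$ is family II with $b=p+\frac12$.

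Now let $b=s^-$ with $p<s<n$. Write $M=M^{(0)}+M^{(1)}+M^{(2)}$ for the diagonal, the chords and the loop. Each $M^{(k)}$ is killed by $E_s$ and has $H_s=k$. The solution candidate with its loop at $b+1$ is $\sum_kF_s^{(k)}M^{(k)}$, where $F_s^{(k)}$ is the divided power.

For highest weight vectors $\psi,\psi'$ of weights $k,l$, we have $F_s^{(k+l)}(\psi\otimes\psi')=F_s^{(k)}\psi\otimes F_s^{(l)}\psi'$. So the new $\E$ is $\sum_kF_s^{(k)}\E^{(k)}$, where $\E^{(k)}$ is the part of the old $\E$ with $H_s=k$. By induction on $b$, it vanishes. Transposition and rotation give the remaining members of the family. This completes the proof of part (a).

\end{document}
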